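# The unipotent radical of a 1-motive: monodromy and periods

Claude

*Autonomous unpublished manuscript*

Introduction
1. Recollections on 1-motives and their motivic Galois group
2. The adjoint 1-motive and the relative Galois groups
3. Study of the variations which descend along a morphism
4. Proof of the main theorem
5. Study of a family of Prym varieties
6. Proof of the theorem on periods

Bibliography

## Introduction

Let $M=[u:X\to G]$ be a 1-motive over a base $S$, where $G$ is an extension of an abelian scheme $A$ by a torus $Y(1)$. The base is either the spectrum of a subfield of $\mathbb C$ or a complex variety. The realization $T(M)$ generates a Tannakian category $\langle M\rangle^\otimes$. Its objects are systems of realizations in the first case, and variations of mixed Hodge structure in the second. Let $\mathcal G$ be the group of this category, acting on the Betti fibre $V$ of $T(M)$, and let $\mathcal U$ be its unipotent radical.

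Over a field, the theorem of Deligne proved by Bertolin in [B03, 0.1] identifies $\operatorname{Lie}\mathcal U$ with a semi-abelian variety $P$. It is an extension of an abelian variety $B$ by a torus $Z(1)$, and the Weil pairing gives a bracket $B\otimes B\to Z(1)$. We extend this theorem to every normal subgroup of $\mathcal G$, to monodromy groups, and to the group attached to the period matrix. We also prove an integral form of it, and we show that the most natural integral statement is false, even for simple $A$.

The idea is as follows. The map $u$ and its Cartier dual define a section $\beta$ of $P$, hence an *adjoint 1-motive* $M^{\rm ad}=[\mathbb Z\to P]$. The unipotent radical of a normal subgroup of $\mathcal G$ is read off from the largest quotient of $M^{\rm ad}$ on which that subgroup acts trivially.

Let $f:S\to R$ be a morphism of complex varieties which is surjective on fundamental groups. It need not be dominant. Put
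$$N=\ker\big(\pi_1(S)\to\pi_1(R)\big),$$
and let $\mathcal G_f\subset\mathcal G$ be the Zariski closure of the monodromy of $N$. We prove a theorem of the fixed part relative to $f$, which shows that $\mathcal G_f$ is normal in $\mathcal G$. A 1-motive over $S$ is said to *descend* if it is isogenous to the pull-back of a 1-motive over $R$. We then make two definitions.

- $B_f$ is the smallest abelian subscheme of $B$ such that the quotient $[\mathbb Z\to B/B_f]$ of $M^{\rm ad}$ descends.
- There is a unique semi-abelian subscheme $P_1\subset P$ with graded pieces $B_f$ and $[B_f,B]$, and $P/P_1$ descends (2.3 and 4.2). The torus $Z_f(1)$ is the smallest subtorus of $Z(1)$ containing $[B_f,B]$ modulo which a non-zero multiple of $\beta\in(P/P_1)(S)$ is the pull-back of a section over $R$.

**0.1. Main theorem**

*(1) Let $\mathcal C$ be a Tannakian subcategory of $\langle M\rangle^\otimes$, and let $\mathcal G_{\mathcal C}\subset\mathcal G$ be the subgroup acting trivially on $\mathcal C$. The Lie algebra of the unipotent radical of $\mathcal G_{\mathcal C}$ is the smallest semi-abelian subscheme $P'\subset P$ such that $[\mathbb Z\to P/P']$ belongs to $\mathcal C$.*

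*(2) For every $f$ as above, $\mathcal G_f$ is normal in $\mathcal G$. The Lie algebra of its unipotent radical $\mathcal U_f$ is the unique semi-abelian subscheme $P_f\subset P$ which is an extension*
$$0\longrightarrow Z_f(1)\longrightarrow P_f\longrightarrow B_f\longrightarrow0 .$$

*(3) If $A$ descends, the monodromy of $N$ is a subgroup of finite index of $\mathcal U_f(\mathbb Z)$.*

When $\mathcal C$ consists of the trivial objects, (1) gives back $P$. When $R$ is a point we write $0$ in place of $f$. In that case "to descend" means "to be constant", and $\mathcal G_0$ is the algebraic monodromy group of $M$. No assumption is made on the constant part of $M$.

Let $\Gamma$ be the discrete monodromy group of $A$. Let $\Delta$ be the intersection of $\mathcal U$ with the discrete monodromy group of $M$.

**0.2. Corollary**

*(1) One has $\dim\mathcal G_f=2\dim B_f+\dim Z_f(1)+\dim\mathcal G_f(A)$, where dimensions of group schemes are relative to $S$. When $R$ is a point, this number is the transcendence degree over $\mathbb C(S)$ of the periods of $M$.*

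*(2) Suppose that $\Gamma$ is arithmetic. After a finite étale base change, the period map $\varphi:S\to\Gamma\backslash\mathcal D$ of $A$ is a morphism as above, and $\Delta$ has finite index in $\mathcal U_\varphi(\mathbb Z)$.*

For $M=[\mathbb Z\to A]$ with $A$ without fixed part, $\Delta$ was conjectured to be a lattice in $\mathcal U$, with no hypothesis on $\Gamma$ ([T25], [DT24, Conjecture 1.3]). This fails already for simple abelian schemes, and $\Delta$ can even be trivial.

**0.3. Theorem**

*There is a 1-motive $[\mathbb Z\to A]$ over $\mathbb P^1-\{\pm1,\pm i\}$, with $A$ geometrically simple, not isotrivial and of dimension 6, such that $P_0=P=A$ and $\Delta=\{1\}$.*

Finally, let $M$ be defined over $\overline{\mathbb Q}$, with period isomorphism $\Omega:V\otimes\mathbb C\to T_{\rm dR}(M)\otimes\mathbb C$. The *period group* $\mathcal H$ is the smallest $\overline{\mathbb Q}$-subgroup of $GL(V_{\overline{\mathbb Q}})$ such that $\Omega\in g\,\mathcal H(\mathbb C)$ for some isomorphism $g$ defined over $\overline{\mathbb Q}$. Grothendieck's period conjecture predicts that $\mathcal H=\mathcal G_{\overline{\mathbb Q}}$.

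**0.4. Theorem**

*For every 1-motive over $\overline{\mathbb Q}$, the unipotent radical of $\mathcal H$ is $\mathcal U_{\overline{\mathbb Q}}$. If $A$ is isogenous to a power of an elliptic curve, then $\mathcal H=\mathcal G_{\overline{\mathbb Q}}$.*

Jossen [J14] showed that $P$ computes the unipotent radicals of the Mumford–Tate group and of the $\ell$-adic Galois groups. André [A21] treated Nori's motivic Galois group, and Eskandari [E24] treated abstract three-step extensions. Lemma 2.2 below is a form of Deligne's description of $\mathcal U$ in the appendix to [J14], and 0.1 (1) is a short extension of that description.

For $R$ a point, the normality in 0.1 (2) is essentially André's theorem [A92]. The group $\mathcal U_0$ is computed in [A92] for abelian schemes without fixed part, and in [BMPZ16] for semi-abelian surfaces. For $[\mathbb Z\to A]$ without fixed part, $\Delta$ was shown to be a lattice by Corvaja and Zannier [CZ21] when $A$ is elliptic, and by André [A25] when $\Gamma$ is a lattice. Dolce and Tropeano [DT24] proved that $\Delta$ is non-trivial for ramified sections. The period group of pure motives is studied in [KSV22]. The transcendence input of 0.4 is the theorem of Huber and Wüstholz [HW22] on linear relations.

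Two limits should be noted. For non-arithmetic $\Gamma$, statement 0.1 (3) gives in general only a lower bound for $\Delta$. Theorem 0.4 is not a statement of algebraic independence.

Section 1 collects the facts we use. Section 2 constructs $M^{\rm ad}$ and proves 0.1 (1). Section 3 proves the relative theorem of the fixed part, and Section 4 completes the proofs of 0.1 and 0.2. Sections 5 and 6 prove 0.3 and 0.4.

Complex varieties are smooth, connected, quasi-projective and pointed. Over them we assume $X$ and $Y$ constant, which a finite étale covering achieves. We consider 1-motives up to isogeny and identify them with their realizations. Tannakian subcategories are strictly full and stable under subquotients. Reductive groups may be disconnected.

## 1. Recollections on 1-motives and their motivic Galois group

1.1. Over a field $k\subset\mathbb C$, the functor $T$ to systems of realizations is fully faithful and compatible with Cartier duality [B03, 1.2]. Its image is stable under subquotients. Indeed, a subobject of $T(M)$ defines a sub-1-motive over $\mathbb C$ by [D74, 10.1.3]. This sub-1-motive is defined over $\overline k$ by rigidity, and over $k$ because its $\ell$-adic realization is Galois stable.

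1.2. Let $S$ be a complex variety. Let $\mathcal V(S)$ be the Tannakian category of admissible graded-polarizable variations of mixed $\mathbb Q$-Hodge structure which admit an integral structure. We use the following facts about an object $\mathbb E$ of $\mathcal V(S)$.

(a) $H^0(S,\mathbb E)$ is a constant subvariation of $\mathbb E$. In particular, a map of local systems is a morphism of variations as soon as it is a morphism of Hodge structures at one point [SZ85, 4.19]. The local system of a pure object is semisimple [D71, 4.2.6].

(b) The groups $H^i(S,\mathbb E)$ carry mixed Hodge structures, compatible with pull-backs and connecting maps. There is an exact sequence, functorial in $S$ and $\mathbb E$ [Sa90]:
$$0\to\operatorname{Ext}^1_{\rm MHS}(\mathbb Q,H^0(S,\mathbb E))\to\operatorname{Ext}^1_{\mathcal V(S)}(\mathbb Q,\mathbb E)\to\operatorname{Hom}_{\rm MHS}(\mathbb Q,H^1(S,\mathbb E))\to0.\tag{1.2.1}$$

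The next lemma is known in substance; compare [A25, 3.2.1] and [B26]. We recall the argument because we must allow constant parts.

1.3. **Lemma**

*The functor $T$ is an equivalence from 1-motives over $S$ onto the objects of $\mathcal V(S)$ of types $(0,0)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$ with constant $\operatorname{Gr}^W_0$ and $\operatorname{Gr}^W_{-2}$. In particular its image is stable under subquotients.*

PROOF: Admissibility of $T(M)$ is [A92, Lemma 5]. The case of abelian schemes is [D71, 4.4.3].

Let $G$ be semi-abelian. An integral extension of $\mathbb Z$ by the realization of $G$ is the same as a holomorphic section $g$ of $G$. We claim that $g$ is algebraic if the extension is admissible.

- For $\mathbb G_m$, admissibility means that $g$ is meromorphic at infinity.
- For an abelian scheme, the graph of $g$ is the zero locus of an admissible normal function on the total space. Such a locus is algebraic [BP13].
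- In general, the image of $g$ in $A$ is algebraic, so it lifts Zariski locally to an algebraic section $g_0$ of $G$. The first case applies to $g-g_0$.

Now take an object as in the statement. By the claim and Cartier duality, its $W_{-1}$ is some $T(G)$. By the claim again, the object is some $T([X\to G])$.

A morphism of variations gives, after multiplication by an integer, morphisms between the graded pieces of the 1-motives. Their compatibility with the symmetric data $(v,v^*,\psi)$ of [B03, 1.1] can be checked on fibres, where it follows from [D74, 10.1.3]. ∎

1.4. In both settings $\mathcal G$ contains the Mumford–Tate group of $V$. It therefore contains a cocharacter $w$, defined over $\mathbb Q$, which splits the weight filtration. We write $\dot w\in\mathfrak g=\operatorname{Lie}\mathcal G$ for its derivative and $\mathcal L$ for its centralizer.

Since $\operatorname{Gr}^W_*M$ is semisimple, $\mathcal L$ is reductive and $\mathcal U$ is the kernel of the action on $\operatorname{Gr}^W_*V$. We have $\mathcal G=\mathcal U\rtimes\mathcal L$. The weights of $w$ on $\mathfrak u=\operatorname{Lie}\mathcal U$ belong to $\{-1,-2\}$. Hence
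$$[\mathfrak q,\dot w]=\mathfrak q\quad\text{for every $w$-stable subspace }\mathfrak q\subset\mathfrak u.\tag{1.4.1}$$

## 2. The adjoint 1-motive and the relative Galois groups

2.1. Let $\mathfrak e^+\subset\operatorname{End}(V)\oplus\mathbb Q$ be the space of pairs $(e,\lambda)$ such that $e$ preserves $W_*$ and acts on $\operatorname{Gr}^W_nV$ by $n\lambda$. It is an object of $\langle M\rangle^\otimes$, and an extension of $\mathbb Q$ by $W_{-1}\operatorname{End}(V)$. We construct the corresponding 1-motive (compare [J14]).

Let $[u^*:Y^\vee\to G^*]$ be the Cartier dual of $M$. View $u$ as a section of $X^\vee\otimes G$ and $u^*$ as a section of $Y\otimes G^*$.

The 1-motive $[\mathbb Z\to X^\vee\otimes G]$ is the pull-back of $X^\vee\otimes M$ along $\mathbb Z\to X^\vee\otimes X$. Its realization consists of the pairs $(e_1,\lambda)$, where $e_1:\operatorname{Gr}^W_0V\to V$ induces $\lambda$ on $\operatorname{Gr}^W_0V$. By transposition, the realization of $[\mathbb Z\to Y\otimes G^*]$ consists of the pairs $(e_2,\lambda)$, where $e_2:V\to W_{-2}V$ restricts to $\lambda$ on $W_{-2}V$. The formula
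$$(e_1,e_2,\lambda)\longmapsto(e_1-e_2-\lambda\,\mathrm{id},\ \lambda)$$
therefore defines a surjection from $[\mathbb Z\to(X^\vee\otimes G)\times(Y\otimes G^*)]$ onto $\mathfrak e^+$. Its kernel is a subtorus isomorphic to $X^\vee\otimes Y(1)$.

Let $E$ be the quotient of $(X^\vee\otimes G)\times(Y\otimes G^*)$ by this subtorus, and let $\beta\in E(S)$ be the image of $(u,u^*)$. Then $\mathfrak e^+=T([\mathbb Z\to E])$. The scheme $E$ is an extension of $X^\vee\otimes A+A^*\otimes Y$ by $X^\vee\otimes Y(1)$. On these graded pieces the commutator of endomorphisms is, up to sign, the bracket of [B03, 3.2].

Let $P$ be the smallest semi-abelian subscheme of $E$ containing a non-zero multiple of $\beta$, and let $B$ and $Z(1)$ be its graded pieces. Replace $\beta$ by such a multiple and put $M^{\rm ad}=[\mathbb Z\to P]$, $1\mapsto\beta$.

2.2. **Lemma**

*One has $T(P)=\mathfrak u$, and $T(M^{\rm ad})$ is $\mathfrak u^+=\mathfrak u\oplus\mathbb Q\,(\dot w,1)$.*

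PROOF: By definition, $T(M^{\rm ad})$ is the smallest subobject of $\mathfrak e^+$ on which $\lambda$ is not zero. The space $\mathfrak u^+=\mathfrak e^+\cap(\mathfrak g\oplus\mathbb Q)$ is such a subobject. Any other one is stable under $w$, so it contains the weight zero part $\mathbb Q(\dot w,1)$ of $\mathfrak e^+$. Being stable under $\mathfrak u$, it also contains $[\mathfrak u,\dot w]=\mathfrak u$. ∎

In particular, over a field $P$ is the semi-abelian variety of [B03].

2.3. **Lemma**

*Let $B'\subset B$ be an abelian subscheme and $Z'(1)\subset Z(1)$ a subtorus. They are the graded pieces of a semi-abelian subscheme of $P$ if and only if $[B',B]\subset Z'(1)$. This subscheme is then unique.*

PROOF: A subobject of $\mathfrak u$ is graded by $w$, so it is determined by its graded pieces. The graded subspace $T(B')\oplus T(Z'(1))$ is stable under $\mathcal L$. It is stable under $\mathcal U$ exactly when it is an ideal. ∎

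2.4. PROOF of 0.1 (1): The group $\mathcal G_{\mathcal C}$ is normal, and $\mathcal C$ is the category of representations of $\mathcal G/\mathcal G_{\mathcal C}$ [DMi82, 2.21]. The image of $\mathcal G_{\mathcal C}$ in $\mathcal G/\mathcal U$ is normal, hence reductive. So the unipotent radical of $\mathcal G_{\mathcal C}$ is $\mathcal G_{\mathcal C}\cap\mathcal U$. Its Lie algebra $\mathfrak p$ is a subobject of $\mathfrak u$, that is, a semi-abelian subscheme of $P$.

The group $\mathcal G_{\mathcal C}$ acts trivially on $\mathfrak g/\operatorname{Lie}\mathcal G_{\mathcal C}$ and on $\mathfrak u^+/\mathfrak u$. Hence $gx-x\in\mathfrak p$ for $g\in\mathcal G_{\mathcal C}$ and $x\in\mathfrak u^+$. This means that $\mathfrak u^+/\mathfrak p$ belongs to $\mathcal C$.

Conversely, let $\mathfrak q\subset\mathfrak u$ be a subobject such that $\mathfrak u^+/\mathfrak q$ belongs to $\mathcal C$. Then $\mathfrak p$ acts trivially on $\mathfrak u^+/\mathfrak q$. By (1.4.1), $\mathfrak p=[\mathfrak p,\dot w]\subset\mathfrak q$. ∎

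## 3. Study of the variations which descend along a morphism

3.1. Let $f:S\to R$ and $N$ be as in the introduction. We need some facts on harmonic metrics.

A hermitian metric $h$ on a flat bundle gives a decomposition $\nabla=D+\theta+\theta^*$, with $D$ unitary and $\theta$ of type $(1,0)$. The metric is *pluriharmonic* if $\nabla_\tau=D+\tau\theta+\bar\tau\theta^*$ is flat whenever $|\tau|=1$. It is *tame* if the eigenvalues of $\theta$ have at most logarithmic poles at infinity. It is *pure imaginary* if moreover their residues lie in $i\mathbb R$. We call a tame, pure imaginary, pluriharmonic metric *canonical*. A Hodge metric is canonical, since its $\theta$ is nilpotent.

(a) Every semisimple complex local system on a complex variety has a canonical metric. Any two satisfy $h'=h(g\,\cdot,\cdot)$ with $g$ flat. Canonical metrics pull back to canonical metrics [Mc07, Chapter 25].

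(b) For a tame pluriharmonic metric, let $\alpha_j$ be the residues of the eigenvalues of $\theta$ along a boundary divisor. The eigenvalues of the local monodromy then have absolute values $\exp(4\pi\operatorname{Im}\alpha_j)$ [Si90, §5].

3.2. **Proposition**

*The functor $f^*$ is an equivalence from $\mathcal V(R)$ onto the objects of $\mathcal V(S)$ on which $N$ acts trivially.*

PROOF: On local systems $f^*$ is fully faithful. By 1.2 (a) it is therefore fully faithful on variations. Let $\mathbb E$ be an object on which $N$ acts trivially, so that its local system is $f^*\mathbb L$ for a local system $\mathbb L$ on $R$.

*The pure case.* We adapt Simpson's argument for compact varieties [Si92, 4.3]. The local system $\mathbb L_{\mathbb C}$ is semisimple, so it has a canonical metric $h$. After transporting $h$ by a flat automorphism, we may assume that $f^*h$ is the Hodge metric.

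For $|\tau|=1$, let $g_\tau$ act by $\tau^{-p}$ on $\mathbb E^{p,q}$. It is a unitary isomorphism from $f^*\nabla$ to $f^*\nabla_\tau$. It comes from an isomorphism $g_\tau:\nabla\to\nabla_\tau$ of flat bundles on $R$. By 3.1 (b), the finite set of numbers $\operatorname{Im}(\tau\alpha_j)$ does not depend on $\tau$. So all the $\alpha_j$ vanish, and $h$ is canonical for every $\nabla_\tau$.

Thus $h$ and $g_\tau^*h$ are canonical metrics for $\nabla$ which agree at the base point. By 3.1 (a) they are equal. Hence $g_\tau$ is $D$-parallel and $g_\tau\theta g_\tau^{-1}=\tau\theta$.

Take $\tau$ of infinite order, and let $\mathbb L^{p,q}$ be the eigenbundle of $g_\tau$ for $\tau^{-p}$. These bundles are orthogonal and $D$-parallel, and $\theta$ lowers $p$ by one. They form a complex variation of Hodge structure, polarized by the flat form $\sum(-1)^ph|_{\mathbb L^{p,q}}$, whose pull-back is $\mathbb E_{\mathbb C}$.

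By the same uniqueness, $h$ is invariant under complex conjugation, so $D$ is real. The equality $\overline{\mathbb L^{p,q}}=\mathbb L^{q,p}$ holds at the base point, hence everywhere. The rational polarization of $\mathbb E$ descends to a flat form on $\mathbb L$. It is a polarization, because two flat hermitian forms which agree at one point agree everywhere.

*The general case.* By induction on the number of weights, $\mathbb E$ is an extension of $f^*\mathbb E''$ by $f^*\mathbb E'$. Put $\mathbb D=\underline{\operatorname{Hom}}(\mathbb E'',\mathbb E')$, and let $e\in\operatorname{Ext}^1_{\mathcal V(S)}(\mathbb Q,f^*\mathbb D)$ be the class of $\mathbb E$.

The map $H^1(R,\mathbb D)\to H^1(S,f^*\mathbb D)$ is an injective morphism of mixed Hodge structures. The image of $e$ in $H^1(S,f^*\mathbb D)$ comes from $R$, because $N$ acts trivially on $\mathbb E$. It is therefore a Hodge class on $R$. By (1.2.1) it lifts to some $e_0\in\operatorname{Ext}^1_{\mathcal V(R)}(\mathbb Q,\mathbb D)$. The difference $e-f^*e_0$ lies in the first term of (1.2.1), and this term is the same for $R$ and for $S$. So $e$ is a pull-back. ∎

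3.3. **Theorem** (relative theorem of the fixed part)

*For every object $\mathbb E$ of $\mathcal V(S)$, the local system $\mathbb E^N$ is a subvariation of $\mathbb E$.*

PROOF: Suppose first that $\mathbb E$ is pure. Since $N$ is normal, $\mathbb E^N$ is a sum of isotypic components of the local system $\mathbb E$. It is therefore the image of a central idempotent of the algebra $H^0(S,\underline{\operatorname{End}}\,\mathbb E)$. The Deligne torus acts on this algebra by automorphisms. Being connected, it fixes the central idempotents, which are thus morphisms of variations.

In general we prove the dual statement: the local system $\mathbb W_1$ spanned by the elements $nx-x$, for $n\in N$ and $x\in\mathbb E$, is a subvariation. Let $\mathbb W$ be the smallest subvariation containing $\mathbb W_1$, and suppose that $\mathbb W\ne\mathbb W_1$.

Put $\mathbb D=(\operatorname{Gr}^W_*\mathbb W)^N$, which is a variation by the pure case. A simple quotient of the local system $\mathbb W/\mathbb W_1$ has trivial $N$-action, and it occurs in the semisimple local system $\operatorname{Gr}^W_*\mathbb W$. So it embeds in $\mathbb D$. Consequently
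$$I=\{a\in H^0(S,\underline{\operatorname{Hom}}(\mathbb W,\mathbb D)):\ a(\mathbb W_1)=0\}$$
is not zero.

The group $N$ acts trivially on $\underline{\operatorname{Hom}}(\mathbb E/\mathbb W,\mathbb D)$. By 3.2 this variation is $f^*\mathbb F$ for some $\mathbb F$ in $\mathcal V(R)$. Consider the connecting map
$$\delta:H^0(S,\underline{\operatorname{Hom}}(\mathbb W,\mathbb D))\longrightarrow H^1(S,f^*\mathbb F).$$
The class $\delta(a)$ is that of the push-out of $\mathbb E$ along $a$. It lies in $H^1(R,\mathbb F)$ exactly when $N$ acts trivially on this push-out, that is, when $a(\mathbb W_1)=0$. So $I=\delta^{-1}(H^1(R,\mathbb F))$, and this is a mixed Hodge substructure by 1.2 (b).

By 1.2 (a), the evaluation map $\mathbb W\to I^\vee\otimes\mathbb D$ is then a non-zero morphism of variations. Its kernel is a proper subvariation of $\mathbb W$ containing $\mathbb W_1$. This is a contradiction. ∎

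## 4. Proof of the main theorem

4.1. Let $\mathcal C$ be the category of objects of $\langle M\rangle^\otimes$ on which $N$ acts trivially. By 3.2 and 1.3, a 1-motive in $\langle M\rangle^\otimes$ belongs to $\mathcal C$ if and only if it descends. We claim that
$$\mathcal G_f=\mathcal G_{\mathcal C}.$$
The inclusion $\mathcal G_f\subset\mathcal G_{\mathcal C}$ is clear. For the converse we argue as in [A92].

By Chevalley's theorem, $\mathcal G_f$ is the stabilizer of a line $\mathbb Qx$ in a representation $\mathbb E$ of $\mathcal G$. Since $N$ preserves a lattice in $\mathbb E$, it acts on $x$ by signs, so it fixes $x\otimes x$. By 3.3, $(\mathbb E\otimes\mathbb E)^N$ is an object of $\mathcal C$. Hence $\mathcal G_{\mathcal C}$ fixes $x\otimes x$ and stabilizes $\mathbb Qx$. This proves the claim.

In particular $\mathcal G_f$ is normal. By 0.1 (1), $\operatorname{Lie}\mathcal U_f$ is the smallest $P_f\subset P$ such that $[\mathbb Z\to P/P_f]$ descends.

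4.2. PROOF of 0.1 (2): It remains to compute the graded pieces of $P_f$.

For $B'\subset B$, the 1-motive $[\mathbb Z\to B/B']$ descends exactly when the inverse image of $B'$ in $P$ contains $P_f$. So $B_f$ exists and is the abelian part of $P_f$. By 2.3, $P_f$ contains the subscheme $P_1$ with graded pieces $B_f$ and $[B_f,B]$.

Let us show that $P/P_1$ descends. Write $g\in\mathcal G_f$ as $g=v\ell$ with $v\in\mathcal U$ and $\ell\in\mathcal L$. Then $\ell$ is a limit of conjugates of $g$ under $w$, so $\ell\in\mathcal G_f$. Thus $\mathcal G_f=\mathcal U_f\cdot(\mathcal G_f\cap\mathcal L)$.

- The group $\mathcal U_f$ acts trivially on $T(P/P_1)$, because $[T(P_f),\mathfrak u]=T([B_f,B])$.
- The group $\mathcal G_f\cap\mathcal L$ respects the grading by $w$. It acts trivially on $T(B/B_f)$ and on the constant variation $T(Z(1))$, hence on $T(P/P_1)$.

So $P/P_1=f^*\overline P$ for a semi-abelian scheme $\overline P$ over $R$.

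By 2.3, the subschemes $P'\subset P$ with abelian part $B_f$ correspond to the subtori $Z'(1)\supset[B_f,B]$. For each of them, $P/P'$ is the pull-back of a quotient of $\overline P$. Since $f^*$ is fully faithful, $[\mathbb Z\to P/P']$ descends exactly when a non-zero multiple of $\beta$ is the pull-back of a section of that quotient. The smallest such torus is $Z_f(1)$ by definition. Uniqueness follows from 2.3. ∎

4.3. PROOF of 0.1 (3): If $A$ descends, $N$ acts trivially on $\operatorname{Gr}^W_*V$, so $\mathcal G_f=\mathcal U_f$. The monodromy of $N$ is contained in the stabilizer $\mathcal U_f(\mathbb Z)$ of the integral Betti realization, and it is Zariski dense in $\mathcal U_f$. A discrete Zariski dense subgroup of a real unipotent group is cocompact [R72, Chapter II]. So the index is finite. ∎

4.4. PROOF of Corollary 0.2:

(1) The quotient $\mathcal G_f/\mathcal U_f$ is $\mathcal G_f(A)$, and $T(P_f)$ has rank $2\dim B_f+\dim Z_f(1)$. The Gauss–Manin connection is regular, so its differential Galois group is $\mathcal G_{0,\mathbb C}$. The dimension of this group is the transcendence degree of a fundamental matrix of solutions.

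(2) Let $H$ be the neutral component of the Zariski closure of $\Gamma$. After a finite étale base change, $\Gamma$ is a neat arithmetic subgroup of $H(\mathbb R)^+$. The lifted period map of $A$ takes its values in a single $H(\mathbb R)^+$-orbit $\mathcal D$, which is a hermitian symmetric domain [Mn98, 3.6–3.7]. By the theorems of Baily–Borel and Borel [Bo72], $\Gamma\backslash\mathcal D$ is a complex variety and $\varphi$ is algebraic.

The map $\varphi_*$ is the monodromy representation $\pi_1(S)\to\Gamma$. So $\varphi_*$ is surjective, $A$ descends, and $\Delta$ is the monodromy of $\ker\varphi_*$. Now apply 0.1 (3). ∎

4.5. Remarks:

(1) If $f$ is only assumed dominant, the image of $f_*$ has finite index. The theorem applies after replacing $R$ by a finite étale covering.

(2) When $R$ is a point, $\overline P$ is a complex semi-abelian variety, and $\beta$ maps $S$ into a coset of its torus. Then $Z_0(1)/[B_0,B]$ is generated by the differences $\beta(s)-\beta(s')$.

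(3) The torus $[B_0,B]$ can be larger than the derived algebra $[B_0,B_0]$. Let $G$ be a constant extension of an elliptic curve by $\mathbb G_m$, not split up to isogeny. Let $u(1)$ have non-constant image in the curve. Then $\mathcal U_0$ is commutative, but $[B_0,B]=\mathbb G_m$.

## 5. Study of a family of Prym varieties

The base of our example is a fibre of a fibred ball quotient. The groups carried by such fibres were studied by Kapovich [K98] and Deraux [De11]. Quotients of surface groups by powers of simple loops appear in [BK98].

5.1. Put $p(x)=x^4-1$ and $F=\mathbb P^1-\{\pm1,\pm i\}$. For $t\in F$, let $C_t$ be the smooth projective curve
$$y^8=(x-t)^4\,p(t)/p(x).$$
Near $t=\infty$ one replaces $y$ by $y/t$. These curves form a smooth family over $F$. Let $\iota$ be the involution $y\mapsto-y$, and put $A=(1-\iota)\operatorname{Jac}(C/F)$.

For a primitive eighth root of unity $\zeta$, let $\mathbb L_\zeta$ be the rank one local system on $\{(x,t)\in F^2:x\ne t\}$ with the following monodromies, where $a$ runs through the roots of $p$:
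$$\zeta\ \text{ around }x=a,\qquad\zeta^{-1}\ \text{ around }t=a,\qquad-1\ \text{ around }x=t.$$
Then $H_1(A_t,\mathbb C)$ is the sum of the four spaces $V_\zeta=H_1(F-\{t\},\mathbb L_\zeta)$. Each has dimension 3, so $A$ has dimension 6.

With $q=y^2/(x-t)$ and $r=xq$, the curve $C_t$ is birational to
$$r^4-q^4=t^4-1,\qquad y^2=r-tq.$$
Let $z_1,z_2$ be the roots of $\Phi(z)=2z^2-(t+i)z+t^2-1$. For $(r,q,y)=(1+iz,\ t-z,\ \sqrt2\,z)$ one has
$$y^2-(r-tq)=\Phi(z),\qquad r^4-q^4-(t^4-1)=-2\big(1+t^2+(i-t)z\big)\Phi(z).$$
So $z_1,z_2$ define points $Q_1,Q_2$ of $C_t$. The divisor $Q_1+Q_2-\iota Q_1-\iota Q_2$ defines a section $\sigma$ of $A$ over $F$. Let $M=[\mathbb Z\to A]$, $1\mapsto\sigma$.

5.2. **Lemma**

*The section $\sigma$ is not torsion.*

PROOF: We work over a small disc of general values of $t$. The forms
$$\omega=(x-t)^{1/2}p(x)^{-7/8}dx=p(t)^{-7/8}\,yq^3\,dx,\qquad\partial_t\omega=-\frac{\omega}{2(x-t)}$$
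are both holomorphic on $C_t$.

Suppose that $n\sigma=0$ with $n\neq0$. By Abel's theorem there is a continuous family of chains $c_t$ with boundary $n(Q_1+Q_2-\iota Q_1-\iota Q_2)$ on which every holomorphic form has integral zero. We may assume that they avoid the ramification points and the poles of $x$.

Differentiate $\int_{c_t}\omega=0$ with respect to $t$. The integral of $\partial_t\omega$ vanishes, so the boundary term vanishes too. Since $\iota^*\omega=-\omega$, this gives $\sum_k(yq^3x')(Q_k)=0$, where the prime denotes $d/dt$. Now
$$yq^3x'=yq\,(qr'-rq')=\sqrt2\,z(t-z)\big((1+it)z'-1-iz\big).$$
The power sums $s_m=z_1^m+z_2^m$ are
$$s_1=\frac{t+i}2,\qquad s_2=\frac{-3t^2+2it+3}4,\qquad s_3=\frac{-5t^3-3it^2+3t+5i}8.$$
Hence
$$\frac1{\sqrt2}\sum_k(yq^3x')(Q_k)=(1+it)\Big(\frac{ts_2'}2-\frac{s_3'}3\Big)-\big(ts_1+(it-1)s_2-is_3\big)=-t^2 .$$
This is not zero, a contradiction. ∎

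Put $\pi=\pi_1(F,t)$. For a simple loop $\gamma$ in $F$, set $n(\gamma)=8$ if $\gamma$ encloses one puncture, and $n(\gamma)=4$ if it encloses two.

5.3. **Lemma**

*For every such loop, $\gamma^{n(\gamma)}$ acts trivially on $T(M)$.*

PROOF: The local monodromies of $\mathbb L_\zeta$ at the five punctures of $F-\{t\}$ are non-trivial, so $V_\zeta$ is also the locally finite homology. The edges of any embedded tree joining four of the five punctures form a basis of it (see [DMo86, §2]).

Let $t$ run positively along $\gamma$, which encloses $j$ punctures of $F$. An arc joining two punctures outside $\gamma$ is multiplied by $\zeta^{-j}$. An arc joining two punctures inside $\gamma$ is multiplied by $-\zeta^{-j}$.

If $j=1$, two outer arcs give the eigenvalue $\zeta^{-1}$ twice. The arc from the enclosed puncture to $t$ makes a full turn, and it is multiplied by $\zeta\cdot\zeta^{-1}\cdot(-1)$. So $\gamma$ acts on $V_\zeta$ as $\operatorname{diag}(\zeta^{-1},\zeta^{-1},-1)$.

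If $j=2$, an outer and an inner arc give the eigenvalues $\pm\zeta^{-2}$, that is, $i$ and $-i$. By the case $j=1$ the determinant is $(-\zeta^{-2})^2=-1$. So the third eigenvalue is $-1$.

In both cases $\gamma^{n(\gamma)}$ is trivial on $T(A)$, and $1$ is not an eigenvalue of $\gamma$ on $T(A)$. Hence the extension $0\to T(A)\to T(M)\to\mathbb Q\to0$ splits under $\gamma$, and the lemma follows. ∎

5.4. The curve $F$ is a fibre of the forgetful map $M_{0,5}\to M_{0,4}$. So $\pi$ is a normal subgroup of the pure mapping class group $\Pi=\pi_1(M_{0,5})$. Conjugation by $\Pi$ is the natural action of mapping classes on $\pi_1(F,t)$.

Let $\zeta_0=e^{2\pi i\cdot3/8}$. Up to duality, the projective monodromy of $V_{\zeta_0}$ is the restriction to $\pi$ of the Deligne–Mostow representation $\Theta:\Pi\to PU(2,1)$ with weights
$$\mu=\left(\tfrac38,\tfrac38,\tfrac38,\tfrac38,\tfrac48\right).$$
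The number $(1-\mu_a-\mu_b)^{-1}$ equals 4 for two roots of $p$, and 8 for a root of $p$ and $t$.

Since these numbers are positive integers, [DMo86, §§10–11] gives the following. The group $\Theta(\Pi)$ is a cocompact lattice, and the quotient of the ball by it is $\overline M_{0,5}$. The quotient map is ramified exactly along the boundary divisors, with the above indices.

The ball is simply connected. Therefore $\ker\Theta$ is generated by the powers $D_\gamma^{n(\gamma)}$ of the Dehn twists about the simple loops $\gamma$ which enclose two of the five marked points.

5.5. PROOF of Theorem 0.3:

*The scheme $A$ is geometrically simple and not isotrivial.* The group $\Theta(\pi)$ is a normal subgroup of a lattice, and it is non-trivial by the eigenvalues found in 5.3. By Borel's density theorem it is Zariski dense in $PU(2,1)$.

So, under any subgroup $\pi'\subset\pi$ of finite index, $V_{\zeta_0}$ is irreducible, has unbounded image, and is not isomorphic to its dual $V_{\bar\zeta_0}$. The other two summands are unitary, because the three holomorphic forms $x^j(x-t)^{-1/2}p(x)^{-7/8}dx$, $0\le j\le2$, span a whole eigenspace of the cohomology.

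The group $\operatorname{Aut}(\mathbb C)$ permutes the four summands transitively. They are therefore irreducible and pairwise non-isomorphic under $\pi'$, and $H_1(A_t,\mathbb Q)$ is irreducible under $\pi'$. This proves the assertion. With 5.2 and 0.1 (2) it gives $P_0=P=A$.

*The group $\Delta$ is trivial.* Let $K\subset\pi$ be the normal subgroup generated by all the $\gamma^{n(\gamma)}$. It is stable under $\Pi$, and it acts trivially on $T(M)$ by 5.3.

The twist $D_\gamma^{n(\gamma)}$ changes a loop by inserting conjugates of $\gamma^{\pm n(\gamma)}$. It therefore acts trivially on $\pi/K$. By 5.4, so does $\ker\Theta$.

Let $k\in\pi$ act trivially on $T(A)$. Then $k\in\ker\Theta$, so $k$ is central in $\pi/K$. On $T(M)$, the element $k$ acts as the translation by a vector of $T(A)$. Since $k$ is central, this vector is fixed by $\pi$. Hence it is zero. ∎

## 6. Proof of the theorem on periods

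6.1. Let $M$ be defined over $\overline{\mathbb Q}$. We extend scalars to $\overline{\mathbb Q}$ in all groups and representations.

The intersection of two cosets defined over $\overline{\mathbb Q}$ and containing $\Omega$ is again such a coset. So there is a smallest one, $g\mathcal H$, and $\mathcal H$ is connected by minimality. The tensor isomorphisms from the Betti to the de Rham fibre functor form a coset of $\mathcal G$ containing $\Omega$. Hence $\mathcal H\subset\mathcal G$, and $g$ is a tensor isomorphism. We write $\Omega=gh$ with $h\in\mathcal H(\mathbb C)$.

For a 1-motive $M'$ over $\overline{\mathbb Q}$, let $\mathcal E(M')$ be the algebra of endomorphisms of the Betti functor on the abelian category generated by $M'$. Huber and Wüstholz prove that the $\overline{\mathbb Q}$-vector space spanned by the periods of $M'$ has dimension $\dim_{\mathbb Q}\mathcal E(M')$ [HW22, Theorem 9.10 and Chapter 7].

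6.2. **Lemma**

*Let $M'$ be a 1-motive in $\langle M\rangle^\otimes$, with Betti realization $V'$. Then $\mathcal H$ and $\mathcal G$ have the same invariant subspaces in $V'$.*

PROOF: Let $\rho$ be the representation of $\mathcal G$ on $V'$. The period isomorphism of $M'$ is $g'\rho(h)$, with $g'$ defined over $\overline{\mathbb Q}$. So the dimension of the span of the periods of $M'$ is at most the dimension of the linear span of $\rho(\mathcal H)$ in $\operatorname{End}(V')$. On the other hand,
$$\operatorname{span}\rho(\mathcal H)\subset\operatorname{span}\rho(\mathcal G)\subset\mathcal E(M')\otimes\overline{\mathbb Q}.$$
By the theorem of Huber and Wüstholz, both inclusions are equalities. ∎

6.3. PROOF of Theorem 0.4: Apply 6.2 to $\operatorname{Gr}^W_*M$. It shows that $\mathcal H/(\mathcal H\cap\mathcal U)$ has a faithful semisimple representation, so this group is reductive.

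Now apply 6.2 to $M^{\rm ad}$. The subspace $\mathfrak q=\operatorname{Lie}(\mathcal H\cap\mathcal U)$ of $\mathfrak u^+$ is stable under $\mathcal H$, hence under $\mathcal G$. So $\mathfrak q$ is an ideal of $\mathfrak g$, and $\mathcal H\cap\mathcal U$ acts trivially on $\mathfrak u^+/\mathfrak q$.

This quotient is therefore a semisimple representation of $\mathcal H$, and by 6.2 also of $\mathcal G$. Consequently $\mathcal U$ acts trivially on it. By (1.4.1), $\mathfrak u=[\mathfrak u,\dot w]\subset\mathfrak q$. Thus $\mathcal U\subset\mathcal H$, and $\mathcal U$ is the unipotent radical of $\mathcal H$.

Suppose finally that $A$ is isogenous to a positive power of an elliptic curve. Then $\mathcal G/\mathcal U\subset GL_2$ is the group of this curve, and we must show that it equals $\mathcal H/\mathcal U$.

If the curve has no complex multiplication, $\mathcal H/\mathcal U$ is connected and irreducible by 6.2, so it contains $SL_2$. Its determinant is non-trivial, by Legendre's relation and the transcendence of the number $\pi$. So it is $GL_2$.

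If the curve has complex multiplication, $\mathcal G/\mathcal U$ is a torus of dimension 2. By Chudnovsky's theorem [C84] the periods of the curve have transcendence degree 2, so $\mathcal H/\mathcal U$ also has dimension 2. ∎
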